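# Optimal Loss of Transparent Photonic Switches for Quantum Networks

Claude

*Autonomous unpublished manuscript*

**List of Abbreviations**

- GMZI – Generalized Mach-Zehnder Interferometer
- QNOS – Quantum Networks for Open Science

# Executive Summary

A transparent quantum network must connect its users without measuring or amplifying their photons, so every decibel lost in a switch is permanent. The Quantum Networks for Open Science (QNOS) workshop report [1] lists fast, low-loss switching as an open problem but does not quantify what is possible. This paper determines the asymptotically optimal loss of a large linear-optical switch as a function of its number of modulators.

The switch has $N$ inputs, $N$ outputs and $M$ modulators, each transmitting at most a fraction $t<1$ of the light that enters it. The fixed optics around the modulators is arbitrary and may contain interferometers, loops, resonators and nonreciprocal elements. For $M=N^{\alpha}$ with $\alpha>1$ and $1/(\alpha-1)$ not an integer, the best transmissivity with which all permutations of the ports can be realized tends to

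$$t^{L},\qquad L=1+\left\lceil \frac{1}{\alpha-1}\right\rceil .$$

The optimal loss is therefore a staircase, with steps of exactly one modulator pass. For uniformly random traffic, the modulator count at which each step occurs is determined up to a constant factor. For budgets slightly above $N\ln N$, the optimal loss in decibels is determined up to a factor $1+o(1)$.

Earlier size–depth bounds of this kind assume that each signal follows one path through a graph. The earlier general bound for tunable optics forces only one modulator pass, whatever $N$ and $M$ are. The main contribution here is a converse for all passive linear optics that is tight. It shows that interference and resonance cannot move the staircase.

# 1 Low-Loss Switching for Quantum Networks

## 1.1 Introduction

The QNOS report argues for end-to-end optical paths and stresses that fractions of a decibel matter in large quantum systems. It calls for technologies that combine very low loss with many modes, and it names switching among the open problems for local and metropolitan networks [1, Sections 3 and 5].

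Switch loss translates directly into rate. Suppose a user's light crosses fiber of transmissivity $\eta$ and a switch of transmissivity $p$, with the other inputs dark. The two-way capacity for entanglement or secret key is then $-\log_2(1-\eta p)$ [2], which is nearly proportional to $p$ on a long link.

Fast modulators are often much lossier than fixed waveguides and couplers. A designer can reduce the number of modulators that each photon meets by installing more of them in parallel. The question addressed here is the best possible exchange between these two resources.

## 1.2 Scope

- The switch is linear and passive, and its settings are constant while light crosses it. Squeezing, measurement and error correction are excluded.
- Each input and output port is one optical mode. Any permutation of the ports may be requested, and the whole switch may be reset for each request.
- Fixed optics is free, and any number of internal modes may be used. The converses allow the fixed optics to be lossy. The constructions take it to be lossless.

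## 1.3 Motivating Drivers and Earlier Work

### 1.3.1 Path-Routing Fabrics

Shannon's counting argument [3] and the Beneš network [4] show that order $N\log N$ two-state switches are necessary and sufficient to realize all permutations. A Beneš network has depth of order $\log N$.

Pippenger and Yao [5] studied acyclic graphs that route every permutation on vertex-disjoint paths of at most $k$ edges, for fixed $k$. They proved that $\Omega(N^{1+1/k})$ edges are necessary and that $O(N^{1+1/k}(\log N)^{1/k})$ suffice. Their lower bound does not apply to a photon that takes many paths at once or circulates in a cavity.

### 1.3.2 Interferometric Switches

A Generalized Mach-Zehnder Interferometer (GMZI) connects any one input to any one output with a single layer of modulators. Bartolucci et al. [6] showed that the permutations realized exactly by one layer commute, up to a fixed relabeling. They also describe a GMZI version of Spanke's network [7], which realizes all permutations with two layers and order $N^2$ modulators. Brádler [8] takes this as the state of the art in active depth and reduces the depth for module-pairing tasks. Buzzi et al. [9] demonstrate a single-layer router with one cavity modulator per port, which realizes a restricted set of pairings.

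### 1.3.3 Limits on Tunable Optics

Kawakami [10] identified a figure of merit of a two-state element that is unchanged by lossless embedding. Nadarloo and Gholami Ahangaran [11] develop this hyperbolic geometry for general passive optics. Their loss floor for programmable meshes, their Eq. (10), compares two settings. In the present notation it limits the transmissivity to $t$ at best, independently of $N$ and $M$.

Other bounds concern particular multifunctional structures [12] or the average phase shift of universal meshes [13]. To my knowledge, no earlier bound gives the dependence of loss on modulator count for general switches.

### 1.3.4 Quantum Query Complexity

A layer of modulators acts on a photon as a phase oracle acts on a quantum computer. Lombardi, Ma and Wright [14] and Dong, Lombardi and Ma [15] proved one-query lower bounds for synthesizing unitaries. The two-pass floor below is an optical relative of those results, and the rescaling in Lemma 2 is similar to the weighting of oracle entries in [14]. The use of polynomial degree follows the polynomial method [16]. The sums of maximized probabilities in Section 3 are Shtarkov sums [17].

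## 1.4 Challenges and Opportunities

**Challenges**

- Settings are continuous and routing is approximate, so counting switch states does not suffice.
- Photons may share modulators coherently, and a resonator has no finite depth.

**Opportunities**

- The scattering matrix is a bounded analytic function of the settings. Its Taylor terms of low degree can be shown to be almost useless for routing, and the remaining terms are attenuated by loss.

# 2 Towards a Loss Law for Transparent Switches

## 2.1 Switch Architecture

A contraction is a matrix of operator norm at most one. The fixed optics is described by a contraction

$$G=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$$

acting on $N$ external modes and finitely many internal modes. The internal modes are divided into $M$ groups, and modulator $m$ multiplies every mode of group $m$ by a complex number $z_m$. One modulator may therefore act on many modes and still count once. Let $Z$ be the resulting diagonal matrix. The allowed settings satisfy $|z_m|\le\sqrt t$, where $0<t<1$.

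Connecting the internal outputs to the internal inputs through $Z$ gives the standard scattering matrix (see, e.g., [11])

$$S(z)=A+BZ(I-DZ)^{-1}C=\sum_{d\ge0}S_d(z),\qquad S_0=A,\quad S_d(z)=BZ(DZ)^{d-1}C. \tag{1}$$

The term $S_d$ is homogeneous of degree $d$. It is the amplitude for making exactly $d$ modulator passes.

The function $S$ is analytic on the open unit polydisc $\{|z_m|<1\}$ and is a contraction there. To see this, take an input $x$ and put $u=(I-DZ)^{-1}Cx$. Then $G(x,Zu)=(Sx,u)$, so

$$\|Sx\|^2+\|u\|^2\le\|x\|^2+\|Zu\|^2\le\|x\|^2+\|u\|^2 .$$

## 2.2 Performance Metrics

For a requested permutation $\pi$, a photon at input $i$ reaches its destination with probability $p_i=|S(z)_{\pi(i),i}|^2$. Define

$$\tau_{\min}=\min_\pi\max_z\min_i p_i,\qquad \tau_{\rm av}=\mathbb E_\pi\max_z\frac1N\sum_i p_i ,$$

where $z$ ranges over allowed settings and $\pi$ is uniform in the expectation. Let $T_{\min}(N,M)$ and $T_{\rm av}(N,M)$ be the suprema over all switches with at most $M$ modulators. Clearly $T_{\min}\le T_{\rm av}$. Neither metric penalizes crosstalk, which only strengthens the converses.

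## 2.3 Main Results

**Theorem 1 (loss staircase).** *Fix $t\in(0,1)$ and an integer $L\ge2$.*

*(a) For all $N$ and $M$,*

$$\sqrt{T_{\rm av}(N,M)}\le t^{L/2}+6L\left[\frac{(1+M/N)^{L-2}}{N}\right]^{1/(2L)}. \tag{2}$$

*In particular, $\limsup_{N\to\infty}T_{\rm av}\le t^L$ if $L=2$, or if $L\geq 3$ and $M=o(N^{1+1/(L-2)})$.*

*(b) If $M/N^{1+1/(L-1)}\to\infty$, then $\liminf_{N\to\infty}T_{\rm av}\ge t^L$.*

*(c) If $N\ge2$ and $M\ge1000\,N^{1+1/(L-1)}\ln N$, then $T_{\min}\ge t^L$. This is achieved without crosstalk.*

*The switches in (b) and (c) use only single-mode modulators with the two settings $\pm\sqrt t$.*

For $M=\lfloor N^\alpha\rfloor$, both metrics therefore converge to the values in Table 1.

| Exponent $\alpha$ | Limit of $T_{\min}$ and $T_{\rm av}$ |
|---|---|
| $\alpha>2$ | $t^2$ |
| $3/2<\alpha<2$ | $t^3$ |
| $4/3<\alpha<3/2$ | $t^4$ |
| $1+\frac1{L-1}<\alpha<1+\frac1{L-2}$ | $t^L$ |

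**Table 1**: Optimal transmissivity with $N^\alpha$ modulators.

As the budget approaches linear size, the number of passes diverges. The next theorem gives the rate.

**Theorem 2 (near-linear budgets).** *Fix $t\in(0,1)$.*

*(a) A switch with $\tau_{\min}=t^\ell>0$ satisfies, for every $0<s\le t$,*

$$\ln N!\le N\ell\ln\frac1s+M\ln\frac1{1-s}. \tag{3}$$

*(b) Write $M=xN\ln N$. If $x\to\infty$ and $\ln x=o(\ln N)$, then*

$$\frac{\ln T_{\min}}{\ln t}=(1+o(1))\frac{\ln N}{\ln x}.$$

*If $x$ is bounded, then $\ln T_{\min}/\ln t=\Omega(\ln N)$.*

The last theorem allows lossless modulators. An *$L$-layer switch* has $S=V_LZ_LV_{L-1}\cdots V_1Z_1V_0$. Here the $V_l$ are fixed contractions and the $Z_l$ are diagonal. Each diagonal entry is either the constant $1$ or one of $M$ settings in the closed unit disc.

**Theorem 3 (layered switches).** *The number of permutations that an $L$-layer switch can realize with every $p_i\ge\tau>0$ is at most*

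$$\tau^{-N}\binom{2N-1}{N}\binom{M+(L-1)N}{(L-1)N}.$$

*If $L=k+1\ge2$ and all permutations are realized, then*

$$M\ge kN\left[\frac1e\left(\frac{\tau N}{4e}\right)^{1/k}-1\right]. \tag{4}$$

One layer thus realizes at most $(4/\tau)^N$ permutations, however many modulators it has. Two layers require $M\ge\tau N^2/(4e^2)-N$, so the GMZI-based Spanke network has optimal order. In general, (4) extends the Pippenger–Yao lower bound from graphs to interferometers.

# 3 Limits on Switch Devices and Subsystems

This section proves the converses. The key fact is that one layer of modulators, however large, counts for no more than $N$ controls. This is what produces the exponent $1/(L-1)$ where a direct count gives only $1/L$.

Throughout, $\max_z$ refers to the closed unit polydisc, $[N]=\{1,\dots,N\}$, and $\|\cdot\|_F$ is the Frobenius norm. I use the estimates $\binom ab\le(ea/b)^b$ and $r!\ge(r/e)^r$.

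## 3.1 Polynomials in the Settings

**Lemma 1.** *Let $f$ be a homogeneous polynomial of degree $n$ in $M$ complex variables. Let $\omega$ have independent entries uniform on the unit circle, and let $\gamma$ have independent standard complex Gaussian entries. Then*

$$\max_z|f(z)|^2\le\binom{M+n-1}{n}\,\mathbb E|f(\omega)|^2, \tag{5}$$

$$|f(\zeta)|^2\le\frac{\|\zeta\|^{2n}}{n!}\,\mathbb E|f(\gamma)|^2\qquad\text{for all }\zeta\in\mathbb C^M. \tag{6}$$

*Proof.* Write $f=\sum_\beta f_\beta z^\beta$, a sum over $\binom{M+n-1}{n}$ multi-indices. We have

$$\mathbb E|f(\omega)|^2=\sum_\beta|f_\beta|^2,\qquad \mathbb E|f(\gamma)|^2=\sum_\beta\beta!\,|f_\beta|^2,\qquad \sum_\beta\frac{|\zeta^\beta|^2}{\beta!}=\frac{\|\zeta\|^{2n}}{n!}.$$

Both claims follow from the Cauchy–Schwarz inequality. ∎

## 3.2 One Active Layer

**Lemma 2.** *Let $B$ be a contraction with $N$ rows and $C$ a contraction with $r$ columns. Then*

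$$\sum_{\varphi:[r]\to[N]}\ \max_z\prod_{i=1}^r\left|(BZC)_{\varphi(i),i}\right|^2\le\binom{N+r-1}{r}.$$

*Proof.* Let $B_m$ and $C_m$ be the blocks belonging to modulator $m$, so that $BZC=\sum_m z_mB_mC_m$. Put $c_m=\|C_m\|_F$, discard the indices with $c_m=0$, and define

$$Y(\zeta)=\sum_m\zeta_m\,B_mC_m/c_m .$$

Then $BZC=Y(\zeta)$ for $\zeta_m=c_mz_m$, and this vector satisfies $\|\zeta\|^2\le\|C\|_F^2\le r$.

For each $\varphi$, apply (6) to the degree-$r$ polynomial $\prod_iY(\zeta)_{\varphi(i),i}$. Summing over $\varphi$ bounds the left side of the lemma by

$$\frac{r^r}{r!}\,\mathbb E\prod_{i=1}^r\|Y(\gamma)e_i\|^2\le\frac1{r!}\,\mathbb E\|Y(\gamma)\|_F^{2r}. \tag{7}$$

The last step is the inequality of arithmetic and geometric means.

Write $\|Y(\zeta)\|_F^2=\zeta^\dagger Q\zeta$ with $Q\ge0$. The matrix $Y(\zeta)$ is $B$ times the matrix with row blocks $\zeta_mC_m/c_m$, whose Frobenius norm is $\|\zeta\|$. Hence $Q\le I$. Also

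$$\operatorname{tr}Q=\sum_m\frac{\|B_mC_m\|_F^2}{c_m^2}\le\sum_m\|B_m\|_F^2=\|B\|_F^2\le N .$$

The eigenvalues $\lambda_j$ of $Q$ therefore satisfy $\sum_j\lambda_j^a\le N$ for every integer $a\ge1$.

By unitary invariance, $\gamma^\dagger Q\gamma$ is distributed as $\sum_j\lambda_j\xi_j$, where the $\xi_j$ are independent exponential variables of mean one. The right side of (7) is thus the coefficient of $y^r$ in

$$\prod_j(1-\lambda_jy)^{-1}=\exp\Big(\sum_{a\ge1}\frac{y^a}{a}\sum_j\lambda_j^a\Big).$$

Each coefficient of this series is at most the corresponding coefficient of $\exp(N\sum_a y^a/a)=(1-y)^{-N}$. The coefficient of $y^r$ in the latter is $\binom{N+r-1}{r}$. ∎

## 3.3 Several Active Layers

In this subsection and the next, $B$, $C$ and $D$ need only be contractions individually.

**Lemma 3.** *Let $d\ge1$, and let $R\subseteq[N]$ have $r$ elements. Then*

$$\sum_{\varphi:R\to[N]}\max_z\prod_{i\in R}\left|S_d(z)_{\varphi(i),i}\right|^2\le\binom{N+r-1}{r}\binom{M+(d-1)r-1}{(d-1)r}.$$

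*Proof.* Give the last pass its own settings $z'$, with diagonal matrix $Z'$, and define

$$f_\varphi(z',z)=\prod_{i\in R}\big(BZ'(DZ)^{d-1}C\big)_{\varphi(i),i}.$$

The product in the lemma is $|f_\varphi(z,z)|^2$. For fixed $z'$, the polynomial $f_\varphi$ is homogeneous of degree $(d-1)r$ in $z$. By (5),

$$\max_{z',z}|f_\varphi(z',z)|^2\le\binom{M+(d-1)r-1}{(d-1)r}\,\mathbb E_\omega\max_{z'}|f_\varphi(z',\omega)|^2 .$$

For each fixed $\omega$, the columns of $(DZ)^{d-1}C$ indexed by $R$ form a contraction. Sum over $\varphi$ and apply Lemma 2 inside the expectation. ∎

*Proof of Theorem 3.* Take the internal space to be the direct sum of the layers. Let $C$ apply $V_0$ into layer 1, let $D$ apply $V_l$ from layer $l$ to layer $l+1$, and let $B$ apply $V_L$ from layer $L$. Treat all constant diagonal entries as one extra modulator set to $1$. The switch is then $S_L$ with $M+1$ modulators.

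Apply Lemma 3 with $r=N$. Each realized permutation contributes at least $\tau^N$ to the sum, which proves the first claim. If all permutations are realized, then

$$(\tau N/e)^N\le \tau^N N!\le4^N\Big[e\Big(1+\frac{M}{kN}\Big)\Big]^{kN},$$

which rearranges to (4). ∎

## 3.4 Random Traffic

The next lemma shows that too few passes deliver almost no light under a typical permutation, even at the best setting. Define

$$\Delta_d(\pi)=\max_z\frac1N\sum_i\left|S_d(z)_{\pi(i),i}\right|^2,\qquad\kappa_d=\frac{(1+M/N)^{d-1}}{N}.$$

**Lemma 4.** *For uniform $\pi$, $\mathbb E\Delta_0\le1/N$, and $\mathbb E\Delta_d\le8\,\kappa_d^{1/(d+1)}$ for $d\ge1$.*

*Proof.* For $d=0$, the expectation is $\|A\|_F^2/N^2\le1/N$.

For $d\ge1$, consider the $r$-th largest of the $N$ numbers $|S_d(z)_{\pi(i),i}|^2$, and let $a_r(\pi)$ be its maximum over $z$. Then $a_r\le1$ and $\Delta_d\le N^{-1}\sum_{r=1}^Na_r$. Moreover,

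$$a_r(\pi)^r\le\sum_{|R|=r}\max_z\prod_{i\in R}\left|S_d(z)_{\pi(i),i}\right|^2 .$$

The restriction of $\pi$ to $R$ is uniform over $N!/(N-r)!$ injections, and there are $\binom Nr$ sets $R$. Lemma 3 gives

$$\mathbb E\,a_r^r\le\frac1{r!}\binom{N+r-1}{r}\binom{M+(d-1)r-1}{(d-1)r}.$$

Put $\varepsilon=r/N\le1$. The $r$-th roots of the three factors are at most

$$\frac{e}{\varepsilon N},\qquad\frac{2e}{\varepsilon},\qquad\left(\frac{e(1+M/N)}{\varepsilon}\right)^{d-1},$$

respectively. Jensen's inequality now gives

$$\mathbb E\,a_r\le\min\{1,(\varepsilon_0/\varepsilon)^{d+1}\},\qquad\varepsilon_0=e\,(2\kappa_d)^{1/(d+1)} .$$

The right side is nonincreasing in $\varepsilon$, so

$$\mathbb E\Delta_d\le\int_0^\infty\min\{1,(\varepsilon_0/\varepsilon)^{d+1}\}\,d\varepsilon=\Big(1+\frac1d\Big)\varepsilon_0\le2\sqrt2\,e\,\kappa_d^{1/(d+1)} .$$

Finally, $2\sqrt2\,e<8$. ∎

## 3.5 Loops and Resonators

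A resonator produces infinitely many terms in (1). Passivity controls all the high-order terms together.

*Proof of Theorem 1(a).* Fix $\pi$ and an allowed setting $z$. Put $\hat z=z/\sqrt t$, which lies in the closed unit polydisc. For $|w|<1$, define the vector

$$v(w)=N^{-1/2}\big(S(w\hat z)_{\pi(i),i}\big)_{i\in[N]}=\sum_{d\ge0}v_dw^d .$$

Then $\|v(w)\|\le1$, $\|v_d\|^2\le\Delta_d(\pi)$, and $\|v(\sqrt t)\|^2=N^{-1}\sum_ip_i$.

Let $\sigma(\pi)=\sum_{d<L}\sqrt{\Delta_d(\pi)}$. The tail $h(w)=\sum_{d\ge L}v_dw^d$ has norm at most $1+\sigma$ on the disc and vanishes to order $L$ at the origin. The maximum principle, applied to $h(w)/w^L$, gives $\|h(w)\|\le(1+\sigma)|w|^L$. Therefore

$$\|v(\sqrt t)\|\le\sigma+(1+\sigma)t^{L/2}\le t^{L/2}+2\sigma(\pi).$$

This holds for every allowed $z$. Maximize over $z$, take the root mean square over $\pi$, and use Minkowski's inequality:

$$\sqrt{\tau_{\rm av}}\le t^{L/2}+2\sum_{d=0}^{L-1}\sqrt{\mathbb E\Delta_d}. \tag{8}$$

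Let $\kappa=(1+M/N)^{L-2}/N$. If $\kappa>1$, then (2) is trivial. Otherwise Lemma 4 gives $\mathbb E\Delta_d\le8\kappa^{1/L}$ for every $d<L$. Since $2\sqrt8<6$, inequality (2) follows. ∎

## 3.6 Near-Linear Budgets

*Proof of Theorem 2(a).* Define $F_\pi(z)=\prod_iS(z)_{\pi(i),i}=\sum_\beta F_{\pi,\beta}z^\beta$. On the open unit polydisc,

$$\sum_\pi|F_\pi(z)|^2\le\prod_i\|S(z)e_i\|^2\le1 .$$

Parseval's identity, on tori of radius tending to one, gives $\sum_{\pi,\beta}|F_{\pi,\beta}|^2\le1$.

For each $\pi$ there is an allowed $z_\pi$ with $|F_\pi(z_\pi)|^2\ge t^{N\ell}$. The function $g(w)=F_\pi(wz_\pi/\sqrt t)$ is analytic and bounded by one on the unit disc. Let $\mu(\rho)$ be the maximum of $|g|$ on $|w|=\rho$. Hadamard's three-circles theorem, with the outer radius tending to one, gives

$$\mu(\sqrt t)\le\mu(\sqrt s)^{\ln t/\ln s}.$$

Hence $\mu(\sqrt s)^2\ge s^{N\ell}$. In other words, $|F_\pi(z)|^2\ge s^{N\ell}$ at some point with all $|z_m|^2\le s$. At that point, Cauchy–Schwarz gives

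$$s^{N\ell}\le(1-s)^{-M}\sum_\beta|F_{\pi,\beta}|^2 .$$

Summing over $\pi$ yields $N!\,s^{N\ell}\le(1-s)^{-M}$, which is (3). ∎

*Proof of the lower bounds on loss in Theorem 2(b).* For $s\le\min\{t,1/2\}$ we have $-\ln(1-s)\le2s$, so (3) implies

$$\ell\ge\frac{(1-2xs)\ln N-1}{\ln(1/s)} .$$

If $x\to\infty$, take $s=1/(x\ln x)$ to obtain $\ell\ge(1-o(1))\ln N/\ln x$. If $x\le x_0$, take $s=\min\{t,1/2,1/(4x_0)\}$ to obtain $\ell=\Omega(\ln N)$. ∎

# 4 Switch Operation and Routing

The matching constructions combine known ingredients: GMZIs [6], dilated butterflies [18], and splitter networks built from concentrators [19, 20]. Proofs are included so that the constants can be checked.

## 4.1 From Graphs to Optics

**Lemma 5.** *Consider an acyclic directed graph with $N$ inputs, $N$ outputs and $E$ edges, in which every path has at most $k$ edges. There is a switch with at most $4(E+N)$ single-mode modulators, each with settings $\pm\sqrt t$, that has the following property. Any family of vertex-disjoint input–output paths can be set up simultaneously, with transmissivity at least $t^{k+1}$ on each path. If all inputs are routed, there is no crosstalk.*

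*Proof.* Make each edge a waveguide. Suppose a vertex has $a$ incoming and $b$ outgoing waveguides, counting external ports. Let $2^n$ be the least power of two that is at least $\max\{a,b\}$.

Replace the vertex by $2^n$ modulators placed between two copies of the normalized Walsh–Hadamard matrix, and terminate the unused ports. Index ports and modulators by $n$-bit strings. The setting $z_u=\sqrt t\,(-1)^{u\cdot y}$ sends port $x$ to port $x\oplus y$ with amplitude $\sqrt t$.

At most one path uses the vertex, and $y$ can be chosen to serve it. The light then stays on its path, which has at most $k+1$ vertices. The number of modulators is at most $\sum2(a+b)=4(E+N)$. ∎

## 4.2 Routing Random Traffic

*Proof of Theorem 1(b).* Put $k=L-1$ and $q=\lceil N^{1/k}\rceil$. Label the inputs by distinct strings in $[q]^k$, and do the same for the outputs.

The butterfly has levels $0,\dots,k$, with nodes indexed by $[q]^k$. Nodes at levels $j-1$ and $j$ are adjacent when they agree outside digit $j$. The path from $x$ to $y$ visits $(y_1,\dots,y_j,x_{j+1},\dots,x_k)$ at level $j$.

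Fix an integer $c$. Replace each node at levels $1,\dots,k-1$ by $c$ copies, and join all copies of adjacent nodes. The graph has at most $kc^2q^{k+1}=O(N^{1+1/k})$ edges.

Condition on $\pi(x)=y$. At most $q^j$ other inputs share the last $k-j$ digits of $x$. Each of them has a destination sharing the first $j$ digits of $y$ with probability at most $q^{k-j}/(N-1)$. The expected number of other paths through the level-$j$ node of $x$ is therefore at most $q^k/(N-1)$, which is at most $2$ for large $N$.

Discard every path that shares some node with $c$ or more other paths. By Markov's inequality, the expected discarded fraction is at most $2k/c$. Each node now carries at most $c$ paths, and these can use distinct copies.

The hypothesis on $M$ accommodates this switch for all large $N$. Lemma 5 gives $\liminf T_{\rm av}\ge(1-2k/c)\,t^L$, and $c$ is arbitrary. ∎

## 4.3 Routing Every Permutation

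**Lemma 6.** *For integers $2\le q\le N$, there is a crosstalk-free switch with at most $500\,qN\ln N$ modulators and $\tau_{\min}\ge t^{1+\lceil\log_qN\rceil}$.*

*Proof.* Put $\delta=6+\lceil\log_2q\rceil$ and $k=\lceil\log_qN\rceil$.

*Concentrators.* For each $n\ge1$, there is a bipartite graph with $2qn$ left vertices, $2n$ right vertices and left degree at most $\delta$, in which any $n$ or fewer left vertices can be matched. To see this, let each left vertex choose $\delta$ independent uniform neighbors. Hall's condition fails for some set of at most $n$ left vertices with probability at most

$$\sum_{u=1}^n\binom{2qn}{u}\binom{2n}{u}\Big(\frac u{2n}\Big)^{\delta u}\le\sum_{u=1}^n\Big[e^2q\Big(\frac u{2n}\Big)^{\delta-2}\Big]^u\le\sum_{u=1}^n\Big(\frac{e^2}{16}\Big)^u<1 .$$

*The network.* Put $n_j=\lceil N/q^j\rceil$. At level $0$, all outputs form one group. For $j\le k-2$, split each level-$j$ group into at most $q$ subgroups of size at most $n_{j+1}$. Give each level-$j$ group a block of $2n_j$ vertices, except that the level-$0$ block consists of the $N$ inputs.

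Join each block to the block of each of its subgroups by a concentrator with $n=n_{j+1}$. This is possible because $2n_j\le2qn_{j+1}$. At level $k-1$, each group has at most $q$ outputs. Join every vertex of its block to all of them.

*Routing.* Suppose the photons destined for a group occupy distinct vertices of its block. At most $n_{j+1}$ of them are destined for any given subgroup, and the concentrator matches these into that subgroup's block. Different subgroups have disjoint blocks. By induction, every permutation is routed on vertex-disjoint paths of $k$ edges.

*Size.* For $j<k$ we have $q^j<N$, so level $j$ has at most $2n_jq^j\le4N$ vertices. Each has out-degree at most $q\delta$. Lemma 5 therefore uses at most $20\,kq\delta N$ modulators. Since $k\le2\log_qN$ and $\delta\le8\log_2q$, this is at most $320\,qN\log_2N\le500\,qN\ln N$. ∎

*Proof of Theorem 1(c).* Apply Lemma 6 with $q=\lceil N^{1/(L-1)}\rceil\le2N^{1/(L-1)}$. ∎

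Applying Lemma 5 to the graphs of [5] instead reduces the factor $\ln N$ in Theorem 1(c) to $O((\ln N)^{1/(L-1)})$.

*Completion of the proof of Theorem 2(b).* Apply Lemma 6 with $q=\lfloor x/500\rfloor$, which lies between $2$ and $N$ for large $N$. Then

$$\frac{\ln T_{\min}}{\ln t}\le2+\frac{\ln N}{\ln q}=(1+o(1))\frac{\ln N}{\ln x}. \qquad ∎$$

## 4.4 Other Tunable Elements

### 4.4.1 Arbitrary Two-State Modulators

Suppose a modulator has two distinct complex transmissions $\zeta_0$ and $\zeta_1$, both of modulus less than one. Define $t\in(0,1)$ by

$$\frac{2\sqrt t}{1+t}=\frac{|\zeta_0-\zeta_1|}{|1-\bar\zeta_0\zeta_1|}.$$

Theorems 1 and 2 then hold for switches built from this modulator, with this value of $t$. The right side is the invariant of [10, 11], and the reduction is the standard one.

The definition of $t$ guarantees a disc automorphism $\zeta\mapsto e^{i\theta}(\zeta+a)/(1+\bar a\zeta)$, with $|a|<1$, that takes $\zeta_0,\zeta_1$ to $\pm\sqrt t$. This map is the response of a ring containing the modulator and closed by the lossless coupler

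$$\begin{pmatrix}e^{i\theta}a&e^{i\theta}\sqrt{1-|a|^2}\\ \sqrt{1-|a|^2}&-\bar a\end{pmatrix}.$$

Its inverse has the same form. The couplers can be absorbed into the fixed optics, and the resulting loop is well defined because $|a|<1$. Each of the two modulator types therefore simulates the other exactly.

### 4.4.2 Multiport Elements

Suppose each tunable element is a $b\times b$ matrix of norm at most $\sqrt t$, with $b$ fixed. A lossy tunable coupler is an example. The asymptotic converse in Theorem 1(a) still holds.

Any such matrix equals $JZ'J'$, where $Z'$ is diagonal and lists its $b^2$ entries. The fixed maps are $J'e_j=\sum_ie_{(i,j)}$ and $Je_{(i,j)}=e_i$, both of norm $\sqrt b$. Consequently $S_d/b^d$ has the form treated in Lemma 4, with $b^2M$ scalar modulators. Under the hypothesis of Theorem 1(a), $\mathbb E\Delta_d\to0$ for each $d<L$. The derivation of (8) is unchanged.

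# 5 Path Forward

The results sort large transparent switches into three categories.

- **Category 1. Quadratic or larger budgets.** Two passes are achievable with order $N^2$ modulators. No number of additional modulators or resonators improves the limit $t^2$.

- **Category 2. Intermediate budgets.** The optimum is $t^L$ throughout each interval of Table 1. Within an interval, additional modulators bring no asymptotic benefit. For example, $N^{1.99}$ modulators perform no better than $N^{1.51}$.

- **Category 3. Near-linear budgets.** The loss grows without bound, at the rate given in Theorem 2. At the size of a Beneš network, order $\log N$ passes are unavoidable for any passive design.

## 5.1 Challenges and Opportunities

**Challenges**

- The error term in (2) decays slowly, and the constants in the constructions are not optimized. The staircase is an asymptotic law and does not identify the best small switch.
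- The constructions need large fixed interferometers and many waveguide crossings. Their loss is not charged here.

**Opportunities (Short-Term)**

- Determine $T_{\rm av}$ on the steps themselves, where $M$ is a constant multiple of $N^{1+1/(L-1)}$.
- Decide whether worst-case routing in general optics needs the remaining factor $(\ln N)^{1/(L-1)}$.

**Opportunities (Long-Term)**

- Find the corresponding law when fixed optics is also costly, or when heralding, squeezing or error correction is available.

# 6 Overall Summary and Observations

The loss of a large transparent switch is set by the quality of its modulators and by their number. With $N^\alpha$ modulators, away from the step points, the optimum equals the loss of $1+\lceil1/(\alpha-1)\rceil$ modulator passes. Path routing through GMZIs attains this value, and no passive linear arrangement exceeds it asymptotically. This gives a quantitative answer, within linear optics, to the switching problem raised in the QNOS report.
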